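\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RJ}{\mathbb{R}\mathcal{J}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Non-diffeomorphic real symplectic forms]
{Infinitely many non-diffeomorphic real symplectic forms on a rational surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the blow-up of $\CP^2$ at twelve or more real points, and let $\sigma$ be complex conjugation. We find an integral cohomology class on $X$ that contains infinitely many $\sigma$-anti-invariant symplectic forms, no two of which are related by an equivariant diffeomorphism. Consequently, a rational surface with an integral K\"ahler form can have infinitely many conjugacy classes of anti-symplectic involutions, all smoothly isotopic. The forms are distinguished by linking numbers of real pseudoholomorphic tori. We also answer a question of Smirnov by exhibiting, on another four-manifold, two anti-invariant forms that are not deformation equivalent.
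\end{abstract}

\maketitle

\section{Introduction}

Does the cohomology class of a symplectic form on a closed four-manifold determine the form up to diffeomorphism? For rational surfaces it does, by the work of Gromov, Taubes, Lalonde--McDuff, McDuff and Li--Liu; see the survey \cite{Sal}, which also discusses the general problem. Cohomologous forms that are not \emph{isotopic} have recently been found on irrational ruled surfaces \cite{LWXZ} and on the four-torus \cite{T4}, but these are pull-backs of a single form. We show that in the presence of an anti-symplectic involution, neither uniqueness nor finiteness up to diffeomorphism holds, even for rational surfaces.

Let $\sigma$ be a smooth involution of a closed four-manifold $X$, with fixed set $\R X$. A symplectic form $\omega$ is \emph{anti-invariant} if $\sigma^*\omega=-\omega$, and $(X,\sigma,\omega)$ is then called a real symplectic manifold. Write $\R\Omega_\xi$ for the space of anti-invariant symplectic forms in a class $\xi$. Two such forms are \emph{isomorphic} if they are related by a diffeomorphism commuting with $\sigma$.

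Smirnov \cite{Sm} proved that $\R\Omega_\xi$ is disconnected for the monotone class on two real quadrics, with infinitely many components on one of them. As he points out, all of these forms are isomorphic. This is a consequence of the results of Kharlamov and Shevchishin \cite{KS}, according to which a $\sigma$-minimal real rational symplectic manifold is K\"ahler. They also state that every real rational symplectic manifold can be deformed to a K\"ahler one, and that its deformation class is determined by the smooth type of the involution. Our main result shows how far this classification is from a classification up to isomorphism.

\begin{theorem}\label{thm1}
Let $X$ be the blow-up of $\CP^2$ at $k\geq 12$ very general real points, and let $\sigma$ be complex conjugation. There are an ample class $\xi\in H^2(X;\Z)$, a K\"ahler form $\omega_0\in\R\Omega_\xi$, and forms $\omega_1,\omega_2,\ldots\in\R\Omega_\xi$ with the following properties.
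\begin{enumerate}
\item[(a)] No two of the forms $\omega_0,\omega_1,\omega_2,\ldots$ are isomorphic.
\item[(b)] Each $\omega_n$ is joined to $\omega_0$ by a path of anti-invariant symplectic forms, and by another path of symplectic forms in the class $\xi$.
\item[(c)] For $n\geq1$, the involution $\sigma$ is not anti-holomorphic for any complex structure compatible with $\omega_n$.
\end{enumerate}
\end{theorem}

Here ``very general'' means outside a countable union of proper algebraic subsets. The condition is used only to make $\xi$ ample. Applying Moser's theorem to the second path in (b), we can fix the form and let the involution vary.

\begin{corollary}
The symplectic manifold $(X,\omega_0)$ has infinitely many anti-symplectic involutions that are pairwise conjugate by diffeomorphisms isotopic to the identity, but pairwise non-conjugate by symplectomorphisms.
\end{corollary}

The corollary is a symplectic counterpart of the examples of projective varieties with infinitely many real forms, due to Lesieutre \cite{Les} and, for rational surfaces, to Dinh, Oguiso and Yu \cite{DOY}. In algebraic geometry finiteness is restored once a polarization is fixed. Theorem~\ref{thm1} shows that fixing the symplectic form does not restore it.

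The forms $\omega_n$, $n\geq1$, are real blow-ups of a single symplectic manifold along balls of capacity one. A pseudoholomorphic torus of area one cannot meet the resulting exceptional spheres. Without an involution, passing through a point is a condition of codimension two, and obstructions of this kind have been used to detect symplectic mapping classes by Shevchishin and Smirnov \cite{SS,Sm2}. For real tori and real points the codimension is one, so the exceptional spheres trap tori between them. We arrange for the trapped tori to be highly linked, and show that the linking survives every change of almost complex structure. The idea of recording how holomorphic curves meet the real locus is taken from \cite{Sm}. The correspondence between tori and periodic orbits is the one used by Ionel and Parker \cite{IP}.

Smirnov also asked in \cite{Sm} for two anti-invariant forms that are not \emph{deformation equivalent}, meaning that no form isomorphic to one is joined to the other by a path of anti-invariant symplectic forms. This turns out to be easier. The divisibility argument of Smith \cite{Smith}, which builds on McMullen--Taubes \cite{MT}, can be combined with knot surgery, as in Vidussi \cite{Vid}, and carried out symmetrically.

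\begin{theorem}\label{thm2}
There is a closed four-manifold with an involution that carries two anti-invariant symplectic forms which induce the same orientation and are not deformation equivalent.
\end{theorem}

The two forms in Theorem~\ref{thm2} are not cohomologous. We do not settle the opening question without an involution, nor do we determine the least $k$ for which Theorem~\ref{thm1} holds.

\section{Proof of Theorem \ref{thm1}}

We attach a non-negative integer $\nu(\omega)$ to every simply connected real symplectic four-manifold whose class is integral. We then construct blow-ups on which $\nu$ is unbounded. Homology and cohomology are identified by Poincar\'e duality.

\subsection*{Curves of area one}
Let $(X,\sigma,\omega)$ be closed and simply connected, with $[\omega]$ integral and canonical class $K$. Let $\RJ$ be the space of $\omega$-tame almost complex structures that anti-commute with $d\sigma$. It is non-empty and contractible \cite[Proposition 1.1]{W}. A curve is \emph{real} if it is $\sigma$-invariant.

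Call a collection $(F;E_1,\ldots,E_m)$ of classes in $H_2(X;\Z)$ \emph{admissible} if all its members are anti-invariant and have area one, the $E_i$ are pairwise orthogonal classes of symplectic $(-1)$-spheres, and
\[
F\cdot F=K\cdot F=F\cdot E_i=0.
\]
Fix such a collection and let $J\in\RJ$. Every non-constant closed $J$-curve has area at least one. Hence a stable map in any of these classes has exactly one non-constant component, and this component is simple. Gromov compactness, adjunction and positivity of intersections \cite{MS} then give three facts.

\smallskip
(i) The class $E_i$ is represented by a unique $J$-sphere $E_i(J)$. It is embedded, it is real by uniqueness, and it depends smoothly on $J$ by automatic transversality.

\smallskip
(ii) Call an irreducible $J$-curve in the class $F$ an \emph{$F$-curve}. It is either an embedded torus, or a rational curve with a single singular point, which is a transverse node or a cusp. Distinct $F$-curves are disjoint from each other and from the spheres $E_i(J)$.

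\smallskip
(iii) If $J_j\to J$ and $C_j$ is an $F$-curve for $J_j$, then a subsequence converges to an $F$-curve $C$ for $J$. The convergence is smooth away from finitely many points, and $C_j$ is eventually homologous to $C$ in any given neighbourhood of $C$. If $C$ is a torus, the convergence is smooth everywhere. If $C$ is nodal and the $C_j$ are tori, then the limiting stable map is the nodal curve $C$ itself. Indeed, otherwise the genus would be carried by a constant component and the two branches of the node would not be joined in the domain. Their positive intersection number would then force $C_j$ to intersect itself.

\smallskip
By (i), the finite groups
\[
V=H_1\Bigl(\R X\setminus\bigcup_i E_i(J);\,\Z_2\Bigr)
\]
for different $J\in\RJ$ are canonically identified. By (ii), the real locus of a real $F$-curve $C$ defines an element of $V$, which we call the \emph{colour} of $C$.

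Next let $C,C',D$ be three distinct $F$-curves. The cycle $C-C'$ bounds a $3$-chain. Intersecting loops in $D$ with this chain gives a homomorphism $H_1(D;\Z)\to\Z$, which does not depend on the chain because $H_3(X;\Z)=0$. Let
\[
\ell(C,C';D)\geq0
\]
be the generator of its image. This number is symmetric in $C$ and $C'$.

\begin{lemma}\label{lem:limit}
Suppose that $J_j\to J$ in $\RJ$. The following hold for all large $j$.
\begin{enumerate}
\item If real $F$-curves $C_j$ converge to $C$, then $C_j$ has the colour of $C$.
\item Suppose that distinct $F$-curves $C_j,C'_j,D_j$ converge to $C,C',D$, with $D\neq C,C'$. If $C=C'$, then $\ell(C_j,C'_j;D_j)=0$. If $C\neq C'$ and $D$ has no cusp, then $\ell(C_j,C'_j;D_j)=\ell(C,C';D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use a $\sigma$-invariant metric. Outside an invariant union of small disjoint balls, $C_j$ is a small normal graph over $C$, so the real locus of $C_j$ is a small normal graph over that of $C$. The balls meet $\R X$ in disjoint discs, which do not affect first homology. This proves (1).

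For (2), choose disjoint neighbourhoods $U$ of $C\cup C'$ and $U'$ of $D$, with $U'$ deformation retracting onto $D$. The linking number is a pairing between the kernel of $H_2(U)\to H_2(X)$ and $H_1(U')$. In $H_2(U)$ we have $[C_j-C'_j]=[C-C']$, which vanishes if $C=C'$. If $D$ is smooth or nodal, then by (iii) it is obtained from $D_j$ by a small isotopy or by collapsing one circle. In both cases $H_1(D_j)\to H_1(U')$ is onto, and (2) follows.
\end{proof}

\subsection*{The invariant}
Fix two \emph{different} colours $u,v\in V$ and an integer $d\geq1$. Call $J\in\RJ$ \emph{regular} if every real $F$-curve of colour $u$ or $v$ is an embedded torus whose normal Cauchy--Riemann operator is invertible on $\sigma$-invariant sections. By (iii) and Lemma~\ref{lem:limit}, there are then finitely many such curves. Let
\[
N_d(u,v)\in\Z_2
\]
be the parity of the number of triples $(\{C,C'\},D)$ of distinct real $F$-curves such that
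\begin{equation}\label{eq:triple}
C\text{ and }C'\text{ have colour }u,\qquad D\text{ has colour }v,\qquad \ell(C,C';D)=d.
\end{equation}
Here the pair $\{C,C'\}$ is unordered.

\begin{lemma}\label{lem:inv}
Regular structures exist, and $N_d(u,v)$ is the same for all of them.
\end{lemma}

\begin{proof}
We begin with transversality. For a simple curve, possibly disconnected, variations of $J$ span the cokernel of the linearized Cauchy--Riemann operator \cite[Chapter 3]{MS}. If the curve is real, then $\sigma$ acts on the whole linearized problem. The invariant variations, which are those tangent to $\RJ$, span the invariant part of the cokernel. The anti-invariant variations span the anti-invariant part.

It follows that generic points and generic paths in $\RJ$ cut out the moduli spaces of simple real curves transversally. The index of the invariant part of the operator is half of the full index. It equals $0$ for a torus in the class $F$ and $-1$ for a rational curve. A cusp is the only singular point of its curve, so it comes from a real point of the normalization. Requiring the differential to vanish at some real point lowers the index by one more, to $-2$; compare \cite[\S2]{W}. Indices add under disjoint union. In particular, a generic $J\in\RJ$ is regular.

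Let $J_0,J_1$ be regular, and join them by a generic path $J_\tau$ in $\RJ$. No real $F$-curve of colour $u$ or $v$ along the path has a cusp. Let $\T$ be the space of all $(\tau,\{C,C'\},D)$, where $C,C',D$ are distinct real $F$-curves for $J_\tau$ that satisfy \eqref{eq:triple}.

The space $\T$ is compact. Indeed, in any sequence we may assume that all three curves converge. By Lemma~\ref{lem:limit}(1) the limits $C,C',D$ have colours $u,u,v$. Since $u\neq v$, we have $D\neq C,C'$. Since $d\geq1$, Lemma~\ref{lem:limit}(2) gives $C\neq C'$, and then $\ell(C,C';D)=d$.

Lemma~\ref{lem:limit} also shows that \eqref{eq:triple} is an open condition. So the triples of tori in $\T$ form a $1$-manifold, whose boundary consists of the triples counted for $J_0$ and for $J_1$. The remaining points of $\T$ form a closed discrete set, which is therefore finite. At each of them $0<\tau<1$, and exactly one of the three curves is nodal.

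Let $(\tau_0,\Sigma)$ be such a point, where $\Sigma=C\cup C'\cup D$. We regard $\Sigma$ as a stable map with disconnected domain, one node and no automorphisms. Since the branches at the node are transverse, its linearized operator has the same cokernel as that of its normalization. By the choice of the path, $\partial_\tau J_\tau$ spans the invariant part of this cokernel. Extend the path near $\tau_0$ to a family of tame structures $J_{\tau,y}$, with $y$ in a small ball about $0\in\R^q$, such that
\[
J_{\tau,0}=J_\tau,\qquad -\sigma^*J_{\tau,y}=J_{\tau,-y},
\]
and such that the derivatives in $y$ span the anti-invariant part of the cokernel.

Then $\Sigma$ is a regular stable map for this family. By the gluing theorem, the moduli space of stable maps is a topological manifold near any regular map without automorphisms; see \cite[Appendix B]{Par} and, in genus zero, \cite[Chapter 10]{MS}. As usual, the finitely many parameters $(\tau,y)$ are treated as additional unknowns. The involution acts on this manifold, and its fixed set is a neighbourhood of $(\tau_0,\Sigma)$ in $\T$. By Smith theory, the fixed set of an involution of a manifold is a $\Z_2$-homology manifold, and a homology manifold of dimension at most one is a manifold \cite[\S\S V.16, V.20]{Br}. Thus $(\tau_0,\Sigma)$ is either an isolated point of $\T$ or an interior point of an arc.

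After its isolated points are deleted, $\T$ is a compact $1$-manifold. It has an even number of boundary points, which proves the lemma.
\end{proof}

Define $\nu(\omega)$ to be the largest $d$ such that $N_d(u,v)\neq0$ for some admissible collection and some colours $u\neq v$. Put $\nu(\omega)=0$ if there is no such $d$.

This number is finite. For a fixed $J$, only finitely many classes of area one carry $J$-curves of genus at most one. The $E_i$ are always among them, and if $F$ is not, then all the counts vanish. For each of the finitely many remaining choices of collection and colours, a regular structure has only finitely many triples. Finally, the definition involves no choices, so \emph{isomorphic forms have the same value of $\nu$}.

\subsection*{Blow-ups with linked tori}
Recall the real symplectic blow-up \cite{Rie}. Suppose that an invariant open subset of a real symplectic manifold $Y$ is identified with a ball of radius $r$ in $\C^2$, with its standard form and complex conjugation. For $0<c<\pi r^2$, the complex blow-up of the ball at its centre carries a $U(2)$-invariant K\"ahler form that is standard near the boundary and gives the exceptional sphere area $c$. This form is anti-invariant.

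Up to equivariant deformation, the result depends only on the deformation class of the form on $Y$ and on the isotopy class of the centres in $\R Y$. To see this, decrease $c$ and rescale each chart to its derivative at the centre. Two such derivatives differ by an element of $GL(2,\R)$, and this group retracts onto $O(2)\subset U(2)$, which does not change the blow-up. A K\"ahler form can be made flat near a real point, equivariantly, and anti-invariant K\"ahler forms make up a convex set. So real K\"ahler blow-ups belong to the same deformation class.

Let $T^2=\R^2/\Z^2$, and let $\Delta_R\subset\C$ be the closed disc of radius $R$ with area form $\omega_\Delta$. Our model is
\begin{equation}\label{eq:model}
T^2\times\Delta_R,\qquad \omega=d\theta\wedge dt+\omega_\Delta,\qquad \sigma(\theta,t,z)=(\theta,-t,\bar z).
\end{equation}

\begin{lemma}\label{lem:model}
Let $m\geq3$. Let $(Y,\sigma,\omega)$ be a closed simply connected real symplectic four-manifold with integral class which contains the model \eqref{eq:model} with $R=3m$. For every integer $n\geq2$ there is a real blow-up $(X_n,\sigma,\widetilde\omega_n)$ of $Y$, at $m$ points of the real annulus $\{t=0,\ z\in\R\}$, such that all exceptional spheres have area one and
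\[
\nu(\widetilde\omega_n)\geq n-1.
\]
\end{lemma}

\begin{proof}
Choose a smooth function $\rho\colon[0,3m]\to\R$ such that
\begin{align*}
\rho&=\tfrac13\ \text{ on }[0,4], & \rho'&>0\ \text{ on }(4,5),\\
\rho&=n+\tfrac13\ \text{ on }[5,3m-2], & \rho&=0\ \text{ on }[3m-1,3m].
\end{align*}
On $\Delta_{3m}$ consider the vector field and the function
\[
Z(z)=2\pi i\rho(|z|)\,z,\qquad H(z)=-2\pi\int_{|z|}^{3m}\rho(r)\,r\,dr.
\]
They satisfy $\iota_Z\omega_\Delta=-dH$. Replace the coordinate $\theta$ by $s=\theta+H(z)$. Then
\[
\omega=ds\wedge dt-dH\wedge dt+\omega_\Delta,\qquad \sigma(s,t,z)=(s,-t,\bar z).
\]
In these coordinates the plane spanned by $\partial_s$ and $\partial_t+Z$ is $\omega$-orthogonal to the $z$-plane. Hence the rules
\[
J\partial_s=4(\partial_t+Z),\qquad J=i\ \text{ on the $z$-plane}
\]
define a compatible almost complex structure. It anti-commutes with $d\sigma$, and we extend it over $Y$ with both properties.

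\smallskip
\emph{The balls.} Put $p_1=-1$ and $p_a=3(a-1)$ for $2\leq a\leq m$. The function $\rho(|z|)$ has a constant value $\rho_a\in\frac13+\Z$ on the disc $|z-p_a|<0.6$. Consider the maps
\[
\bigl\{(s,t,w)\in\R^2\times\C:\ 4s^2+\tfrac14t^2+|w-p_a|^2<0.6^2\bigr\}\longrightarrow Y,
\qquad (s,t,w)\longmapsto(s,t,e^{2\pi i\rho_at}w).
\]
They pull $\omega$ back to $ds\wedge dt+\omega_\Delta$. In the coordinates $(2s+it/2,\ w-p_a)\in\C^2$, the structures $\omega$, $J$ and $\sigma$ all become standard, and the domain is the round ball of radius $0.6$.

Each of these maps is injective. Two points with the same image have the same $s$, because $|s|<0.3$. Their $t$-coordinates differ by an integer of absolute value at most $2$, because $|t|<1.2$. If this integer is non-zero, their $w$-coordinates differ by a rotation through $\pm2\pi/3$. This is impossible, since such a rotation moves $p_a$ by at least $\sqrt3>1.2$. Different balls are disjoint, because $|z|$ ranges over disjoint intervals on them.

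Since $\pi\cdot0.6^2>1$, we can blow up the centres $P_a=(0,0,p_a)$ so that the exceptional spheres $E_a$ have area one. Call the result $(X_n,\sigma,\widetilde\omega_n)$. The structure $J$ lifts to a compatible structure on $X_n$. If $F$ is the class of $T^2\times\{0\}$, then $(F;E_1,\ldots,E_m)$ is admissible. By (ii), the $F$-curves in $X_n$ are exactly the $F$-curves in $Y$ that avoid the points $P_a$.

\smallskip
\emph{The tori.} For $|z|\geq3m-1$, the torus $T^2\times\{z\}$ is an $F$-curve. Distinct $F$-curves are disjoint, so an $F$-curve that meets the region $|z|<3m-1$ is contained in it. The projection of this region to the $(s,t)$-torus is holomorphic. It has degree one on the curve, because the curve has area one. The curve is therefore the graph of a map $f\colon T^2\to\Delta_{3m}$ satisfying
\begin{equation}\label{eq:floer}
i\,\partial_sf=4\bigl(\partial_tf-Z(f)\bigr).
\end{equation}
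By Stokes' theorem,
\begin{equation}\label{eq:energy}
\int_{T^2}|\partial_sf|^2\,ds\,dt=4\int_{T^2}f^*\omega_\Delta-4\int_{T^2}\partial_s(H\circ f)\,ds\,dt=0.
\end{equation}
So $f$ is independent of $s$, and it is a $1$-periodic orbit of $Z$.

Consider the two arcs
\[
\alpha=\{s=t=0,\ -1\leq z\leq3\},\qquad \beta=\{s=t=0,\ 3\leq z\leq6\}.
\]
They join $P_1$ to $P_2$ and $P_2$ to $P_3$, and they lift to arcs in $\R X_n$ that end on exceptional spheres. The only $F$-curve meeting $\alpha$ is $D=\{z=0\}$. The $F$-curves meeting $\beta$ are
\[
C_j=\{z=r_je^{2\pi ijt}\},\qquad j=1,\ldots,n,
\]
where $r_j\in(4,5)$ is determined by $\rho(r_j)=j$. All these tori are real.

The real locus of $C_j$ consists of two $s$-circles. One lies in the annulus $\{t=0,\ 4\leq z\leq5\}$ and the other in the annulus $\{t=\frac12,\ z\in\R\}$. Neither annulus contains a point $P_a$, so all the $C_j$ have the same colour $u$. Let $v$ be the colour of $D$. Intersection numbers modulo $2$ with $\alpha$ and $\beta$ are well defined on $V$, and
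\[
u\cdot\alpha=0,\qquad u\cdot\beta=1,\qquad v\cdot\alpha=1.
\]
Thus $u\neq v$, every curve of colour $u$ meets $\beta$, and every curve of colour $v$ meets $\alpha$. Consequently $C_1,\ldots,C_n$ and $D$ are the only curves of these two colours.

\smallskip
\emph{Regularity.} The normal operator of each of these tori is the linearization of \eqref{eq:floer}. Its index on invariant sections is zero, so it suffices to show that an invariant solution $\eta$ vanishes. Repeat \eqref{eq:energy} with $H$ replaced by its quadratic part along the orbit. This gives $\partial_s\eta=0$, so $\eta$ is a periodic solution of the linearized flow. Invariance says that $\eta(0)\in\R$. The linearized time-one map sends $1\in\C$ to $1+2\pi ir_j\rho'(r_j)$ for $C_j$, and to $e^{2\pi i/3}$ for $D$. It fixes no non-zero real vector, so $\eta=0$. Hence $J$ is regular.

\smallskip
\emph{The count.} The straight-line homotopy between the orbits of $C_j$ and $C_l$ sweeps out a $3$-chain with boundary $C_l-C_j$, which we push off the points $P_a$. Its intersection number with an $s$-circle of $D$ is zero. Its intersection number with a $t$-circle of $D$ is, up to sign, the difference of the winding numbers of the two orbits about the origin. Therefore
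\[
\ell(C_j,C_l;D)=|j-l|.
\]
The value $n-1$ is attained only by the pair $\{C_1,C_n\}$. So $N_{n-1}(u,v)=1$.
\end{proof}

\subsection*{The rational surface}
Put $m=k-9$. Take a smooth real plane cubic whose real locus has two components, and choose eight general real points on it. The pencil of cubics through them has a ninth base point, which is also real. The nine points are distinct and no three are collinear, so every member of the pencil is irreducible. Blowing them up gives a real elliptic surface $Y\to\CP^1$ with irreducible fibres. Let $F$ be the fibre class, and let $S$ be the class of one of the exceptional curves, which is a section. By Nakai's criterion $S+2F$ is ample, and by averaging it contains an anti-invariant K\"ahler form.

The original cubic becomes a real fibre of area one with two real circles. The fibration trivializes its normal bundle equivariantly. By the equivariant symplectic neighbourhood theorem, this fibre has a neighbourhood of the form \eqref{eq:model} with some small radius $\varepsilon$. Add to the symplectic form the pull-back of a non-negative radial $2$-form with compact support in the interior of $\Delta_\varepsilon$ and integral $N-2$, where $N\geq2+9\pi m^2$ is an integer. This is a deformation through anti-invariant symplectic forms. The new form has class $S+NF$, and a radial change of coordinate shows that it contains the model with $R=3m$.

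Lemma~\ref{lem:model} now gives real symplectic manifolds $(X_n,\sigma,\widetilde\omega_n)$ with class
\[
\xi_N=NF+S-E_1-\cdots-E_m.
\]
Each of them is equivariantly deformation equivalent to a K\"ahler blow-up of $\CP^2$ at $k$ distinct real points. Ordered configurations of $k$ points in $\R\mathbb{P}^2$ form a connected space, so the deformation can be continued to $X$. It preserves the classes $F,S,E_a$. We may thus regard the $\widetilde\omega_n$ as elements of $\R\Omega_{\xi_N}$ on $(X,\sigma)$, each joined to a K\"ahler form through anti-invariant symplectic forms.

We check that $\xi_N$ is ample on $X$ for large $N$. The first nine points $q_1,\ldots,q_9$ lie on a smooth cubic which avoids the other $m$ points. Let $\Gamma$ be its proper transform. It has class $F$, so $F$ is nef. Because the points are very general, no plane curve cuts out on the cubic a divisor supported on the $q_i$. Hence every irreducible curve $B\neq\Gamma,E_1,\ldots,E_m$ satisfies $F\cdot B\geq1$. We have $K=-F+\sum E_a$ and
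\[
\xi_N\cdot\Gamma=\xi_N\cdot E_a=1,\qquad \xi_N^2=2N-m-1,\qquad K\cdot\xi_N=m-1.
\]
Riemann--Roch gives $\chi(\xi_m)=1$. The class $K-\xi_m$ is not effective, since it has intersection number $-1$ with $F$. So $\xi_m$ is effective, and it is negative on only finitely many irreducible curves. It follows that $\xi_N=\xi_m+(N-m)F$ is positive on every curve once $N$ is large, and it is then ample by Nakai's criterion. Fix such an $N$, put $\xi=\xi_N$, and choose a K\"ahler form $\omega_0\in\R\Omega_\xi$.

The numbers $\nu(\widetilde\omega_n)$ are finite and unbounded. Choose a subsequence $\omega_1,\omega_2,\ldots$ with
\[
\nu(\omega_0)<\nu(\omega_1)<\nu(\omega_2)<\cdots.
\]
This proves (a). The first half of (b) was shown above. The second half follows from McDuff's theorem \cite{McD}: on a rational surface, two cohomologous forms that are joined by a path of symplectic forms are joined by such a path within their class.

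For (c), suppose that $\sigma$ is anti-holomorphic for a complex structure compatible with $\omega_n$. Then $\xi=c_1(L)$ for an ample line bundle $L$, whose Hilbert polynomial does not depend on $n$. By Matsusaka's theorem \cite{Mat}, there is an integer $b$, also independent of $n$, such that $L^{2b}$ is very ample and has no higher cohomology. The bundle $L^{2b}\cong L^b\otimes\overline{\sigma^*L^b}$ has a real structure. So it embeds $X$ as a real subvariety, with a fixed Hilbert polynomial, of a fixed projective space. By convexity and the equivariant Moser argument, $2b\,\omega_n$ is isomorphic to the restriction of the Fubini--Study form.

The smooth real subvarieties with a given Hilbert polynomial are parametrized by a semialgebraic set, which has finitely many connected components. By Moser's argument again, the isomorphism type of the restricted form is constant on each component. In view of (a), only finitely many $\omega_n$ can arise in this way. Deleting them from the sequence proves (c), and completes the proof of Theorem~\ref{thm1}. \qed

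\begin{remark}
Rationality played no role in Lemmas \ref{lem:limit}--\ref{lem:model}. Let $Y$ be any simply connected real elliptic surface with a real section, irreducible fibres, and a smooth real fibre with two real circles; for instance, $Y$ may be a K3 surface. Starting from an ample class $S+N_0F$, the same construction gives infinitely many non-isomorphic cohomologous anti-invariant forms on the blow-up of $Y$ at three suitable real points.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

On $T^3=\R^3/\Z^3$ consider the reflection $\iota(x,y,z)=(x,y,-z)$ and the two invariant closed $1$-forms $\lambda_\pm=2\,dx\pm dy$. Choose three linear circles, at three different heights $z\in(0,\frac12)$, with directions
\[
d_1=(1,0,0),\qquad d_2=(0,1,0),\qquad d_3=(1,1,0).
\]
All the numbers $\lambda_\pm(d_i)$ are positive except for $\lambda_-(d_2)=-1$. In linear coordinates on a tube $S^1_\varphi\times D^2$ around the $i$-th circle, $\lambda_\pm$ is the sum of $\lambda_\pm(d_i)\,d\varphi$ and the differential of a function on $D^2$. Cut this function off near the centre. The form remains nowhere zero, and it now equals $\lambda_\pm(d_i)\,d\varphi$ on a smaller tube.

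Replace the smaller tube by the exterior of a fibred knot of genus $g_i$, where
\[
g_1=g_2=2,\qquad g_3=1,
\]
gluing so that the fibration of the exterior extends $\varphi$. Perform the mirror-image operations on the three reflected circles. We obtain a closed oriented three-manifold $M$, an orientation-reversing involution $\iota$, and two invariant nowhere-zero closed $1$-forms $\lambda_\pm$ with integral periods. A knot exterior is a homology solid torus, so $H_1(M;\Z)\cong H_1(T^3;\Z)=\Z^3$.

Each $\lambda_\pm$ defines a fibration of $M$ over the circle. Hence there are closed $2$-forms $\mu_\pm$ with $\lambda_\pm\wedge\mu_\pm>0$, as in \cite{Th}. Replacing $\mu_\pm$ by $\mu_\pm-\iota^*\mu_\pm$, we may assume that they are anti-invariant. Then
\[
\omega_\pm=d\theta\wedge\lambda_\pm+\mu_\pm
\]
are symplectic forms on $S^1\times M$. They induce the same orientation, and both are anti-invariant under $\sigma(\theta,p)=(-\theta,\iota(p))$.

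The class $c_1(\omega_\pm)$ is the pull-back of the Euler class $e_\pm$ of the plane field $\ker\lambda_\pm$. The vector field $\partial_z$ gives a nowhere-zero section of this plane field outside the knot exteriors, once it is projected along $\partial_\varphi$ in the cut-off regions. This section extends without zeros over the discs that were removed. So it extends over a fibre of genus $g_i$ with zeros of total index $-2g_i$. Summing over all six knot exteriors, we find that the Poincar\'e dual of $e_\pm$ is $-4\sum_i g_i\operatorname{sign}(\lambda_\pm(d_i))\,d_i$. Thus
\[
e_+=-12\,(1,1,0),\qquad e_-=-4\,(3,-1,0).
\]
The group $H^2(M;\Z)$ is a direct summand of $H^2(S^1\times M;\Z)$. Therefore $c_1(\omega_+)$ is divisible by $3$ and $c_1(\omega_-)$ is not. Divisibility of $c_1$ is preserved by diffeomorphisms and by deformations, which proves Theorem~\ref{thm2}. \qed

\end{document}
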